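\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bo}[1]{\boldsymbol{#1}}
\newcommand{\x}{\boldsymbol{x}}
\DeclareMathOperator{\Vol}{Vol}

\title[An elementary count of algebraic integers]{An elementary count of algebraic integers of fixed degree and bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G50, 11R04; Secondary 11P21.}
\keywords{Heights, algebraic integers, Mahler measure, lattice points}

\begin{document}

\begin{abstract}
We give a short proof of Barroero's asymptotic formula for the algebraic integers of given degree over a number field and bounded height, with the same error term and the same uniformity in the field. The proof uses neither o-minimality nor semialgebraic geometry.
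\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$, with ring of integers $\cO_k$ and degree $m=[k:\Q]$, and let $H$ be the absolute multiplicative Weil height. For positive integers $n$ and $e$, write $\cO_k(n,e)$ for the set of $n$-tuples of algebraic integers that generate an extension of $k$ of degree $e$, and put
\[
N(\cO_k(n,e),\cH)=|\{\bo\beta\in\cO_k(n,e):H(\bo\beta)\le\cH\}|.
\]
This article concerns the case $n=1$.

Without the integrality condition, asymptotics are due to Schanuel \cite{Scha} for $e=1$ and to Masser and Vaaler \cite{MV} for $n=1$. For integral points, the case $n=e=1$ is stated by Lang \cite{Lang}. Widmer \cite{Wid} obtained expansions with several main terms when $e=1$ or $n$ is large compared with $e$, and Dietmann, Shankar and Widmer \cite{DSW} recently settled the case $k=\Q$, $e=2$ for all $n$. For $n=1$ and arbitrary $e$, the asymptotics over $\Q$ follow from the work of Chern and Vaaler \cite{CV}, and were made explicit by Grizzard and Gunther \cite{GG}. General ground fields were treated by Barroero \cite{Bar}.

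To state his result, let $(r,s)$ be the signature of $k$, let $\Delta_k$ be its discriminant, and put $q=r+s-1$. With $b=\lfloor (e-1)/2\rfloor$, set
\[
C_{\R,e}=2^{e-b}\,\frac{e^b}{b!}\prod_{l=1}^{b}\left(\frac{2l}{2l+1}\right)^{e-2l},
\qquad
C_{\C,e}=\pi^e\frac{e^e}{(e!)^2},
\]
and
\[
C_k^{(e)}=\frac{e^{2q+1}2^{se}m^q}{q!\,|\Delta_k|^{e/2}}\,C_{\R,e}^r\,C_{\C,e}^s .
\]
Throughout, the constants implied by $O$ and $\ll$ depend only on $m$ and $e$.

\begin{theorem}[\cite{Bar}, Theorem 1.1]\label{thmint}
For every number field $k$ of degree $m$, every positive integer $e$ and every $\cH\ge2$,
\[
N(\cO_k(1,e),\cH)=C_k^{(e)}\cH^{me^2}(\log\cH)^q+
\begin{cases}
O\big(\cH^{me^2}(\log\cH)^{q-1}\big)&\text{if }q\ge1,\\
O\big(\cH^{e(me-1)}\cL\big)&\text{if }q=0.
\end{cases}
\]
Here $\cL=\log\cH$ for $(m,e)=(1,2)$, and $\cL=1$ in all other cases.
\end{theorem}

For instance, with $e=2$ the count is $2\pi^2\cH^8+O(\cH^6)$ over $\Q(\sqrt{-1})$ and $\frac{256}{5}\cH^8\log\cH+O(\cH^8)$ over $\Q(\sqrt5)$.

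Passing to minimal polynomials, one has to count the points of a lattice, which varies with $k$, in a region with long spikes. The classical tool is Davenport's theorem \cite{Dav}. Both its hypothesis and its error term involve projections of the region, and for a general lattice these projections are oblique. To control them, the proof in \cite{Bar} and its extension to $S$-integers \cite{BarS} use the Tarski--Seidenberg principle and the o-minimal counting theorem of Barroero and Widmer \cite{BW}. The latter rests on cell decomposition, the Pila--Wilkie reparametrization and geometric measure theory. We know of no other proof of the full statement.

The observation that replaces all these tools is that a line which meets a region also meets the boundary of every bounded set containing it. If each line meets the region in boundedly many intervals, the counting error can therefore be measured on the boundary of an enclosing set of our choice (Theorem \ref{count}), and we choose a union of boxes. The bound on the number of intervals comes from counting the zeros of a polynomial in one variable.

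Apart from textbook facts we quote two results. One is the existence of a reduced basis of a lattice. The other is Chern and Vaaler's formula for the volume of the monic real or complex polynomials of bounded Mahler measure. It supplies the constants $C_{\R,e}$ and $C_{\C,e}$, exactly as in \cite{Bar}, and plays no part in comparing the number of lattice points with the volume. Section \ref{secpoly} is a condensed form of the reduction in \cite{MV} and \cite{Bar}, and the recursion for the volume in Section \ref{secproof} also comes from \cite{Bar}. The new argument is in Sections \ref{seccount} and \ref{secfam}.

\section{Counting monic polynomials}\label{secpoly}

Here we state an estimate for polynomials and deduce Theorem \ref{thmint} from it.

A monic $f\in\C[X]$ with roots $\alpha_1,\dots,\alpha_d$ has Mahler measure
\[
M(f)=\prod_{l=1}^d\max\{1,|\alpha_l|\}\ge1 .
\]
The function $M$ is multiplicative, and it is continuous in the coefficients because the roots are. Expanding $\prod_l(X-\alpha_l)$ shows that every coefficient of $f$ has modulus at most $2^dM(f)$.

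For monic $f\in\cO_k[X]$ put $\mu(f)=\prod_\sigma M(\sigma f)$, where $\sigma$ runs over the $m$ embeddings of $k$ in $\C$. For $T\ge1$, let $P_e(T)$ be the number of such $f$ of degree $e$ with $\mu(f)\le T$, and set
\[
E(T)=\begin{cases}T^e(\log 2T)^{q-1}&\text{if }q\ge1,\\ T^{e-1/m}&\text{if }q=0.\end{cases}
\]
The following is a form of Theorem 2.1 of \cite{Bar}. Its proof occupies Sections \ref{seccount}--\ref{secproof}.

\begin{theorem}\label{thmpoly}
For every $T\ge1$,
\[
P_e(T)=\frac{C_k^{(e)}}{e(me)^q}\,T^e(\log T)^q+O(E(T)).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmint}]
Put $T=\cH^{me}$, so that $\log2T\ll\log\cH$. Let $\beta\in\cO_k(1,e)$ have minimal polynomial $f\in\cO_k[X]$ over $k$. The roots of $\prod_\sigma\sigma f$ are the images of $\beta$ under the $me$ embeddings $\tau$ of $k(\beta)$ in $\C$. As $\beta$ is integral, the finite places contribute nothing to its height, and
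\[
H(\beta)^{me}=\prod_\tau\max\{1,|\tau\beta|\}=\mu(f).
\]
Hence $N(\cO_k(1,e),\cH)$ is $e$ times the number of polynomials counted by $P_e(T)$ that are irreducible over $k$. By Theorem \ref{thmpoly}, it remains to show that the reducible ones number $O(E(T)\cL)$. We may assume $e\ge2$.

A reducible $f$ is a product $g_1g_2$ of monic polynomials in $\cO_k[X]$ with $1\le a=\deg g_1\le e/2$. If $2^j\le\mu(g_1)<2^{j+1}$, then $\mu(g_2)\le2^{-j}T$. Since $|\Delta_k|\ge1$, Theorem \ref{thmpoly} gives $P_d(t)\ll t^d(\log2t)^q$ for $1\le d\le e$ and $t\ge1$. Summing over $1\le a\le e/2$ and $0\le j\le\log_2T$, we find at most
\[
\sum_{a,j}P_a(2^{j+1})P_{e-a}(2^{-j}T)\ll(\log2T)^{2q}\sum_aT^{e-a}\sum_j2^{-j(e-2a)}
\]
reducible polynomials. The last sum is at most $2$ if $a<e/2$, and is $O(\log2T)$ if $a=e/2$. So the double sum on the right is $O(T^{e-1})$ for $e\ge3$ and $O(T\log2T)$ for $e=2$. If $m\ge2$, then $E(T)\gg T^{e-1/2}$, which absorbs all the logarithms. If $m=1$, then $q=0$ and $E(T)=T^{e-1}$, and the logarithm left over for $e=2$ is the factor $\cL$.
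\end{proof}

\section{A counting principle}\label{seccount}

We now prove the lattice point estimate that we need. As in Davenport's argument \cite{Dav}, sums are replaced by integrals one coordinate at a time. Doing so in a reduced basis is also a known device; see the argument of Thunder reproduced in Section 2 of \cite{BW}. The difference is that the other coordinates are left as they are, summed or integrated, so that no hypothesis on projections is required.

By Hermite's reduction theory, every lattice $\Lambda$ of rank $n$ in $\R^n$ has a basis $\bo v_1,\dots,\bo v_n$ whose Euclidean lengths satisfy
\begin{equation}\label{hermite}
|\bo v_1|\cdots|\bo v_n|\le\gamma\det\Lambda,\qquad\gamma=2^{n(n-1)/4}
\end{equation}
(see \cite{LLL}, Section 1, for this value of $\gamma$). Below, a single point counts as an interval.

\begin{theorem}\label{count}
Let $\Lambda$ be a lattice of rank $n$ in $\R^n$ whose non-zero vectors have length at least $1$, and let $Z\subset\R^n$ be compact. Suppose that
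\begin{enumerate}
\item[(a)] every line meets $Z$ in a union of at most $h$ intervals;
\item[(b)] there are $K$ unit cubes such that every line which meets $Z$ meets one of them.
\end{enumerate}
Then
\[
\left||Z\cap\Lambda|-\frac{\Vol(Z)}{\det\Lambda}\right|\le n(\gamma\sqrt n+1)^{n-1}hK .
\]
\end{theorem}

\begin{proof}
Take a basis as in \eqref{hermite} and write $\x=\sum_iy_i\bo v_i$ for $\x\in\R^n$. Cramer's rule and Hadamard's inequality give
\[
|y_i|\le\frac{|\x|\prod_{l\ne i}|\bo v_l|}{\det\Lambda}\le\frac{\gamma|\x|}{|\bo v_i|}\le\gamma|\x|.
\]
Thus on a unit cube each $y_i$ stays in an interval of length $\gamma\sqrt n$.

For $0\le i\le n$, let $\nu_i$ be the product of the counting measure on $\Z$ in each of $y_1,\dots,y_i$ and of the Lebesgue measure in each of $y_{i+1},\dots,y_n$. Then
\[
\nu_n(Z)=|Z\cap\Lambda|,\qquad\nu_0(Z)=\Vol(Z)/\det\Lambda .
\]
The measures $\nu_i$ and $\nu_{i-1}$ differ only in the $i$-th factor. The product $\nu_i'$ of their $n-1$ common factors is a measure on the set of lines $\ell$ parallel to $\bo v_i$. Let $Z_\ell\subset\R$ be the set of values of $y_i$ on $Z\cap\ell$. By Fubini's theorem,
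\[
\nu_i(Z)-\nu_{i-1}(Z)=\int\big(|Z_\ell\cap\Z|-\operatorname{length}(Z_\ell)\big)\,d\nu_i'(\ell).
\]
The number of integers in a bounded interval differs from its length by at most $1$, so by (a) the integrand has modulus at most $h$. By (b) it vanishes unless $\ell$ meets one of the $K$ cubes. By the first paragraph, the lines meeting a given cube have $\nu_i'$-measure at most $(\gamma\sqrt n+1)^{n-1}$. Summing over $i=1,\dots,n$ proves the theorem.
\end{proof}

\section{A family of compact sets}\label{secfam}

Next we define the sets whose lattice points are to be counted, and verify conditions (a) and (b) for them.

From now on $n=me$. Put $d_i=1$ for $1\le i\le r$ and $d_i=2$ for $r<i\le q+1$, and write the points of $\R^n$ as $\x=(\x_1,\dots,\x_{q+1})$ with $\x_i\in\R^{d_ie}$. Identifying $\C$ with $\R^2$, we read $\x_i$ as the list of non-leading coefficients of a monic polynomial $f_i$ of degree $e$, which is real if $i\le r$ and complex otherwise. For $T\ge1$ set
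\[
t_i=M(f_i)^{d_i},\qquad\mu(\x)=t_1\cdots t_{q+1},\qquad Z(T)=\{\x\in\R^n:\mu(\x)\le T\}.
\]
The function $\mu$ is continuous, each $t_i$ is at least $1$, and the maximum norm of $\x_i$ satisfies
\begin{equation}\label{coeff}
|\x_i|_\infty\le2^e\,t_i^{1/d_i}.
\end{equation}
In particular $Z(T)$ is compact.

The first lemma starts from the familiar fact that the Mahler measure of a monic real polynomial is, up to sign, a product of some of its roots (see for example \cite{DD}).

\begin{lemma}\label{lines}
There is an integer $h\ll1$ such that, for all $T\ge1$, every line meets $Z(T)$ in a union of at most $h$ intervals.
\end{lemma}

\begin{proof}
The polynomial $F=\prod_{i\le r}f_i\prod_{i>r}f_i\overline{f_i}$ is monic of degree $n$, its coefficients are real polynomials in $\x$, and $M(F)=\mu(\x)$. Let $\alpha_1,\dots,\alpha_n$ be its roots. By the theorem on symmetric functions,
\[
R(\x,Y)=\prod_{I\subseteq\{1,\dots,n\}}\Big(Y^2-\prod_{l\in I}\alpha_l^2\Big)
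\]
is a polynomial in $\x$ and $Y$. It is monic in $Y$ and depends only on $r$, $s$ and $e$. Let $h$ be its total degree. The roots of $F$ of modulus greater than $1$ are permuted by complex conjugation, so their product is real and equals $\pm M(F)$. Hence $R(\x,\mu(\x))=0$ for all $\x$.

Suppose that $Z(T)\cap\ell$ has more than $h$ connected components for some line $\ell$. As $Z(T)$ is bounded, there are points $\bo u_0,\bo w_0,\dots,\bo u_h,\bo w_h$, in this order along $\ell$, with $\mu(\bo u_l)\le T<\mu(\bo w_l)$ for all $l$. Let $T<Y<\min_l\mu(\bo w_l)$. By continuity, $\mu$ takes the value $Y$ between $\bo u_l$ and $\bo w_l$ for each $l$. So the restriction of $R(\cdot,Y)$ to $\ell$ has at least $h+1$ zeros, and vanishes identically. Thus $R(\bo u_0,Y)=0$ for infinitely many $Y$, which is impossible because $R$ is monic in $Y$.
\end{proof}

For condition (b) we cover $Z(T)$ by dyadic boxes. This is a crude relative of Schmidt's partition method \cite{Schm}, used for integral points in \cite{Wid}. Here the boxes may overlap, and no lattice points are counted in them.

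\begin{lemma}\label{cubes}
For every $T\ge1$ there are $O(E(T))$ unit cubes such that every line which meets $Z(T)$ meets one of them.
\end{lemma}

\begin{proof}
Let $L=\lfloor\log_2T\rfloor$, and let $J$ be the set of $(q+1)$-tuples $\bo j$ of non-negative integers with sum $L$. If $\x\in Z(T)$, the non-negative integers $\lfloor\log_2t_i\rfloor$ have sum at most $L$. Increasing one of them if necessary, we obtain $\bo j\in J$ with $t_i<2^{j_i+1}$ for all $i$. By \eqref{coeff}, $\x$ lies in the box
\[
B_{\bo j}=\prod_{i=1}^{q+1}\big[-2^{e+1+j_i/d_i},\,2^{e+1+j_i/d_i}\big]^{d_ie}.
\]
A line which meets $Z(T)$ therefore meets some $B_{\bo j}$ and, being unbounded, meets a facet of it. So it suffices to cover all these facets.

Each $B_{\bo j}$ has volume $2^{(e+2)n+eL}\ll T^e$. A facet obtained by fixing a coordinate of $\x_i$ thus has $(n-1)$-dimensional volume $O(T^e2^{-j_i/d_i})$. Its edges have length at least $1$, so it can be covered by $O(T^e2^{-j_i/d_i})$ unit cubes. The total number $K$ of cubes satisfies
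\[
K\ll T^e\sum_{i=1}^{q+1}\sum_{\bo j\in J}2^{-j_i/d_i}.
\]
If $q=0$, then $j_1=L$ and $d_1=m$, so $K\ll T^{e-1/m}$. If $q\ge1$, at most $(L+1)^{q-1}$ elements of $J$ have a given $i$-th entry, and
\[
K\ll T^e(L+1)^{q-1}\sum_{j\ge0}2^{-j/2}\ll T^e(\log2T)^{q-1}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmpoly}}\label{secproof}

It remains to find the volume of $Z(T)$. The volume for a single polynomial is known.

\begin{theorem}[Chern and Vaaler \cite{CV}, (1.16) and (1.17)]\label{cv}
For $t\ge1$, the volume of $\{\x_i\in\R^{d_ie}:M(f_i)^{d_i}\le t\}$ is a polynomial $p_i(t)$ of degree $e$. Its leading coefficient $c_i$ is $C_{\R,e}$ if $d_i=1$ and $C_{\C,e}$ if $d_i=2$.
\end{theorem}

We have incorporated the correction of a misprint in (1.16) of \cite{CV} that is pointed out in Section 5 of \cite{Bar}.

\begin{lemma}\label{vol}
For every $T\ge1$,
\[
\Vol(Z(T))=\frac{e^q}{q!}\,C_{\R,e}^rC_{\C,e}^s\,T^e(\log T)^q+O(E(T)).
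\]
\end{lemma}

\begin{proof}
For $0\le l\le q$, let $T^eW_l(T)$ be the volume of the set of $(\x_1,\dots,\x_{l+1})$ with $t_1\cdots t_{l+1}\le T$. Theorem \ref{cv} gives $W_0(T)=c_1+O(1/T)$, which settles the case $q=0$.

Let $l\ge1$. The image of Lebesgue measure under $\x_{l+1}\mapsto t_{l+1}$ has mass $p_{l+1}(1)$ at $1$ and density $p_{l+1}'(t)=ec_{l+1}t^{e-1}+O(t^{e-2})$ on $(1,\infty)$. By Fubini's theorem,
\begin{align*}
W_l(T)&=p_{l+1}(1)W_{l-1}(T)+\int_1^TW_{l-1}(T/t)\,t^{-e}p_{l+1}'(t)\,dt\\
&=ec_{l+1}\int_1^TW_{l-1}(t)\,\frac{dt}{t}+O\Big(\sup_{1\le t\le T}W_{l-1}(t)\Big).
\end{align*}
Hence $W_1(T)=ec_1c_2\log T+O(1)$ and, by induction on $l\ge1$,
\[
W_l(T)=\frac{e^l}{l!}\,c_1\cdots c_{l+1}(\log T)^l+O\big((\log2T)^{l-1}\big).
\]
The case $l=q$ is the assertion.
\end{proof}

Now let $\sigma_1,\dots,\sigma_r$ be the real embeddings of $k$, and let $\sigma_{r+1},\dots,\sigma_{q+1}$ represent the conjugate pairs of non-real ones. The map $f\mapsto(\sigma_1f,\dots,\sigma_{q+1}f)$ identifies the monic polynomials of degree $e$ in $\cO_k[X]$ with the points of a lattice $\Lambda\subset\R^n$, and under it the two definitions of $\mu$ agree. Thus $P_e(T)=|Z(T)\cap\Lambda|$.

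Up to the order of the coordinates, $\Lambda$ is the product of $e$ copies of the Minkowski embedding of $\cO_k$, so
\[
\det\Lambda=2^{-se}|\Delta_k|^{e/2}\gg1 .
\]
A non-zero $a\in\cO_k$ has a non-zero integer as its norm, so $|\sigma_ia|\ge1$ for some $i$. Hence the non-zero vectors of $\Lambda$ have length at least $1$. By Lemmas \ref{lines} and \ref{cubes}, Theorem \ref{count} applies with $h\ll1$ and $K\ll E(T)$. Together with Lemma \ref{vol} it gives
\begin{align*}
P_e(T)&=\frac{\Vol(Z(T))}{\det\Lambda}+O(E(T))\\
&=\frac{e^q2^{se}}{q!\,|\Delta_k|^{e/2}}\,C_{\R,e}^rC_{\C,e}^s\,T^e(\log T)^q+O(E(T)).
\end{align*}
The coefficient of $T^e(\log T)^q$ equals $C_k^{(e)}/(e(me)^q)$. This proves Theorem \ref{thmpoly}, and with it Theorem \ref{thmint}.\qed

\end{document}
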